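# Skew-symmetric distributions and minimax estimation – a tale of two locations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inferential difficulties of skew-symmetric families are usually measured by the singularity of their Fisher information at symmetry, which in regular univariate families slows estimation down to $n^{-1/8}$ at worst. We show that a more serious obstacle lies just next to symmetry, where the data can be compatible with two different locations. For elliptical kernels that are normal scale mixtures, in any dimension and with unspecified scatter and skewing function, we prove that there is never a third. Two guesses locate the centre uniformly at rate $n^{-1/4}$, except for the Gaussian kernel, where the rate is $n^{-1/8}$. For smooth kernels these rates are optimal, whereas the minimax error of a single guess is logarithmic. We find it with its exact constant: it is $\pi/(2\sqrt{\log n})$ for the Gaussian kernel and $\pi\sqrt\nu/\log n$ for the Student kernel with $\nu$ degrees of freedom. One procedure attains all these bounds and is root-$n$ consistent at every skewed distribution. The logarithmic rate already occurs in an infinitely differentiable three-parameter family.

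## 1. Introduction

The skew-normal family of Azzalini [1] has grown, through the work of Azzalini and Capitanio [2], Wang *et al.* [22] and Genton and Loperfido [8], into a general device for modelling asymmetry and selection. A *skew-symmetric* density on $\mathbb R^k$ has the form

$$
x\mapsto 2f_\Sigma(x-\mu)\,\Pi\big(\Sigma^{-1/2}(x-\mu)\big),\qquad f_\Sigma(z):=(\det\Sigma)^{-1/2}f(\Sigma^{-1/2}z),\tag{1.1}
$$

where

- (a) $\mu\in\mathbb R^k$ is the location and $\Sigma$ is a positive definite scatter matrix;
- (b) the *kernel* $f$ is a positive, even probability density;
- (c) the *skewing function* $\Pi:\mathbb R^k\to[0,1]$ is measurable, with $\Pi(z)+\Pi(-z)=1$.

Fix $f$, and let $\mathcal P(\mu,\Sigma)$ be the set of laws (1.1) as $\Pi$ varies. A nonnegative function $p$ is the density of such a law exactly when

$$
p(\mu+z)+p(\mu-z)=2f_\Sigma(z)\quad\text{a.e.}\tag{1.2}
$$

In particular, even functions of $X-\mu$ have the same distribution throughout $\mathcal P(\mu,\Sigma)$. In the selection interpretation, $\mu$ is the centre of the population before selection. Two lines of research have asked how well it can be recovered.

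In the first, $\Pi$ is indexed by a skewness parameter $\delta$, and Fisher information may be singular at $\delta=0$. Ley and Paindaveine [13] and Hallin and Ley [9] studied when this happens, and the latter traced it to a mismatch between kernel and skewing function. Its effect on rates is the subject of Rotnitzky *et al.* [19] and Chiogna [7]. Hallin and Ley [10] found, under their regularity conditions, that a univariate singularity leads to one of the rates $n^{-1/4}$, $n^{-1/6}$ or $n^{-1/8}$, and that the last two require a Gaussian kernel. These are rates *at* the symmetric distribution.

In the second, $\Pi$ is left unspecified. Ma, Genton and Tsiatis [15] derived locally efficient estimating equations, Azzalini, Genton and Scarpa [4] built equations from even functions, and Potgieter and Genton [18] used the real part of the empirical characteristic function. These methods commonly return several solutions. One of them is then selected by a criterion such as the smoothness of the fitted skewing function or its implied skewness; see [3, Section 7.2.2] and [17]. We know of no uniform guarantee for such a rule, and of no minimax theory for this model.

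This paper supplies that theory, and shows that the multiplicity of solutions, more than the singularity, determines what can be achieved. Write $|x|_\Sigma:=|\Sigma^{-1/2}x|$ and fix $\alpha\in(0,1/2)$. Let $r_{n,J}$ be the infimum of those $r$ for which some estimators $\hat\mu_1,\dots,\hat\mu_J$, based on $n$ independent observations, satisfy

$$
P^n\Big(\min_{j\le J}|\hat\mu_j-\mu|_\Sigma\le r\Big)\ge1-\alpha\quad\text{for all }\mu,\ \Sigma\text{ and }P\in\mathcal P(\mu,\Sigma).\tag{1.3}
$$

Thus $r_{n,1}$ is the ordinary minimax error, and $r_{n,J}$ allows $J$ guesses. Let $T_n$ be the frequency at which the characteristic function of $f$ falls to $n^{-1/2}$. For a class of kernels that includes the Gaussian, Student and stable ones, and in every dimension, Theorem 3.1 states that

$$
r_{n,1}\sim\frac{\pi}{2T_n},\qquad\text{whereas, for every }J\ge2,\qquad r_{n,J}\asymp\begin{cases}n^{-1/8}&\text{if $f$ is Gaussian,}\\ n^{-1/4}&\text{otherwise.}\end{cases}
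$$

The exponents $1/4$ and $1/8$ of [10] thus govern the whole semiparametric model, provided that two answers are allowed. Choosing between the two answers turns a polynomial error into a logarithmic one.

Related ideas appear elsewhere. Heinrich and Kahn [11] exhibited a polynomial gap between pointwise and minimax rates in finite mixtures. Allowing several guesses is the principle of list-decodable estimation [6]. Rates of order $(\log n)^{-1/2}$ are known for a Gaussian mean under realisable missingness [14, 21]. The selection mechanisms there are not subject to (c), so those lower bounds do not apply to (1.1).

Section 2 treats the univariate setup, where both sides of the phenomenon can be seen, and gives parametric examples. Section 3 states and proves the general result. Section 4 concludes.

## 2. The univariate setup

### 2.1. Never three locations …

We state the assumptions for all dimensions at once. Let $\phi_w$ denote the $N(0,wI)$ density, in the dimension of its argument, and let $\phi:=\phi_1$.

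**Assumption (A).** The kernel is $f(z)=\mathrm E\,\phi_W(z)$, where $W>0$ is a random variable with $\mathrm E\,W^\xi<\infty$ for some $\xi\in(0,1]$.

The characteristic function of $f$ is then $t\mapsto c(|t|)$, with

$$
c(s):=\mathrm E\,e^{-Ws^2/2}.
$$

The function $c$ is positive and tends to $0$ at infinity. On $(0,\infty)$ it is smooth, with $c'<0$. In the Gaussian case we take $W=1$. Define $T_n$ by $c(T_n)=n^{-1/2}$, and put

$$
\kappa:=1/4\ \text{ if $f$ is Gaussian},\qquad \kappa:=1/2\ \text{ otherwise}.
$$

**Assumption (A⁺).** Assumption (A) holds and, for some $\gamma>0$, $\log c(\lambda s)/\log c(s)\to\lambda^\gamma$ as $s\to\infty$, for every $\lambda>0$.

Under (A⁺), regular variation gives $c(s)\le\exp(-s^{\gamma/2})$ for large $s$. Hence

$$
T_n=n^{o(1)}\qquad\text{and}\qquad c(\lambda T_n)=n^{-\lambda^\gamma/2+o(1)}.\tag{2.1}
$$

Let $\omega(s):=\log(e+s)$. For any probability measure $Q$ on $\mathbb R$, call $(m,\sigma)\in\mathbb R\times(0,\infty)$ an *$\varepsilon$-root* of $Q$ if

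$$
\sup_{t\ge0}\ \frac{\big|\int\cos(t(x-m))\,dQ(x)-c(\sigma t)\big|}{\omega(\sigma t)}<\varepsilon .
$$

The use of cosines is due to [18], and logarithmic weights for empirical characteristic functions appear in [16]. Below, $C$ denotes a positive constant that may change from line to line.

**Proposition 2.1.** *Under (A), there are $\varepsilon_0,C_0,C>0$, depending only on $c$, with the following property. Let $Q$ be any probability measure, let $\varepsilon\le\varepsilon_0$, and let $(m_j,\sigma_j)$, $j=1,2,3$, be $\varepsilon$-roots of $Q$. Then*

1. *$|m_2-m_1|/\sigma_1\le\pi/\tau(\varepsilon)$, where $\tau(\varepsilon)$ is the solution of $c(\tau)=C_0\,\varepsilon\,\omega(\tau)$;*
2. *$|\sigma_2/\sigma_1-1|\le C\big(|m_2-m_1|/\sigma_1+\varepsilon\big)$;*
3. *if $m_1\le m_2\le m_3$, then $\min(m_2-m_1,\,m_3-m_2)/\sigma_2\le C\varepsilon^\kappa$.*

Note that $\tau(\varepsilon)\to\infty$ as $\varepsilon\to0$. The proposition does not require $Q$ to belong to the model, and we shall apply it to empirical measures.

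*Proof.* Write $G_j(t):=\int\cos(t(x-m_j))\,dQ(x)$. The statement is invariant under affine changes of $x$.

*The scales are comparable.* Take $(m_1,\sigma_1)=(0,1)$, and suppose that $\varepsilon\to0$ and $\sigma_2\to\infty$ along some sequence of measures and roots. Let $c(s_0)=1/4$. At $t=s_0/\sigma_2$ and at $t=2s_0/\sigma_2$ we have $G_1(t)\to1$. So the characteristic function of $Q$ at these points tends to $1$, and $G_2(t)-\cos(tm_2)\to0$. With $\theta:=s_0m_2/\sigma_2$, this gives $\cos\theta\to1/4$ and $\cos2\theta\to c(2s_0)>0$, contradicting $\cos2\theta=2\cos^2\theta-1$. Hence, for small $\varepsilon$, all ratios $\sigma_i/\sigma_j$ are bounded by a constant $K$.

*Parts 1 and 2.* Keep $\sigma_1=1$ and let $d:=|m_2-m_1|$. If $d>0$, then $G_1(t)=-G_2(t)$ at $t=\pi/d$. Therefore

$$
c(t)\le c(t)+c(\sigma_2t)\le\varepsilon\big(\omega(t)+\omega(Kt)\big)\le C_0\,\varepsilon\,\omega(t).
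$$

Since $c/\omega$ is decreasing, part 1 follows. Next, $|G_1(1)-G_2(1)|\le d$ gives $|c(\sigma_2)-c(1)|\le d+C\varepsilon$. As $c'$ is bounded away from zero on $[1/K,K]$, part 2 follows.

*Part 3.* Take $(m_2,\sigma_2)=(0,1)$, $m_1=-a$ and $m_3=b$. If the claim fails, there is a sequence along which $\varepsilon\to0$ and $\min(a,b)/\varepsilon^\kappa\to\infty$. Put $\ell:=a+b$, $\lambda:=b/\ell$ and $x_j:=\sigma_j-1$. By parts 1 and 2, $\ell\to0$, $x_1=O(a)$ and $x_3=O(b)$.

Integrate the identity

$$
\sin(t\ell)\cos(tx)=\sin(tb)\cos(t(x+a))+\sin(ta)\cos(t(x-b))
$$

with respect to $Q$ and divide by $t\ell$. With $\operatorname{sinc}s:=(\sin s)/s$, we obtain, for every fixed $t>0$,

$$
\lambda\operatorname{sinc}(tb)\,c(\sigma_1t)+(1-\lambda)\operatorname{sinc}(ta)\,c(\sigma_3t)-\operatorname{sinc}(t\ell)\,c(t)=O(\varepsilon).\tag{2.2}
$$

Suppose first that $f$ is not Gaussian, so that $\varepsilon=o(ab)$. We have

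$$
\lambda\operatorname{sinc}(tb)+(1-\lambda)\operatorname{sinc}(ta)-\operatorname{sinc}(t\ell)=\frac{4\sin\frac{ta}2\sin\frac{tb}2\sin\frac{t\ell}2}{t\ell}\sim\frac{t^2ab}2 .
$$

Expand $c(\sigma_jt)$ to second order in $x_j$. Because $\lambda a^2+(1-\lambda)b^2=ab$, the cubic remainders contribute $o(ab)$ to (2.2). So do the cross terms, which are $O(|x_1|b^2+|x_3|a^2)$. Dividing (2.2) by $ab/2$ gives

$$
\beta_2t^2c''(t)+\beta_1tc'(t)+t^2c(t)\to0,
$$

where

$$
\beta_1:=\frac{2(\lambda x_1+(1-\lambda)x_3)}{ab},\qquad\beta_2:=\frac{\lambda x_1^2+(1-\lambda)x_3^2}{ab}.
$$

Here $\beta_2$ is nonnegative and bounded. Taking $t=1$ shows that $\beta_1$ is bounded too. Passing to a subsequence, we get constants $\beta_1$ and $\beta_2\ge0$ with

$$
\beta_2\,t\,c''+\beta_1c'+t\,c=0\qquad\text{on }(0,\infty).
$$

If $\beta_2>0$, put $\rho:=\beta_1/(2\beta_2)$. Then $v:=t^\rho c$ solves $v''+\big(1/\beta_2-\rho(\rho-1)/t^2\big)v=0$. By Sturm's comparison theorem $v$ has zeros, whereas $c>0$. If $\beta_2=0$, then $\beta_1\neq0$ and $c(t)=\exp(-t^2/(2\beta_1))$, so $f$ is Gaussian. Both cases are contradictory.

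Now let $f$ be Gaussian, so that $\varepsilon=o(ab\ell^2)$. Put $L:=-\log\operatorname{sinc}$. Dividing (2.2) by $\operatorname{sinc}(t\ell)c(t)$ gives

$$
\lambda e^{g_1(t)}+(1-\lambda)e^{g_3(t)}-1=O(\varepsilon),\qquad g_1(t):=-\tfrac12(\sigma_1^2-1)t^2+L(t\ell)-L(tb),
$$

where $g_3$ is defined likewise from $\sigma_3$ and $a$. The derivative of $L(s)-s^2/6-s^4/180$ is $O(s^5)$ at $0$. Hence $g_j(t)=y_jt^2+z_jt^4(1+o(1))$, where $y_j\to0$ does not depend on $t$, and

$$
z_1:=\frac{\ell^4-b^4}{180}\ge\frac{a\ell^3}{180},\qquad z_3:=\frac{\ell^4-a^4}{180}\ge\frac{b\ell^3}{180}.
$$

Expanding the exponentials yields $Yt^2+Vt^4(1+o(1))=O(\varepsilon)$, with $Y:=\lambda y_1+(1-\lambda)y_3$ and

$$
V:=\lambda\big(z_1+y_1^2/2\big)+(1-\lambda)\big(z_3+y_3^2/2\big)\ge ab\ell^2/90 .
$$

Eliminating $Y$ between $t=1$ and $t=2$ gives $V=O(\varepsilon)$, again a contradiction. ∎

### 2.2. … but sometimes two

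Part 1 of Proposition 2.1 separates two locations by means of a single high frequency. Little more is possible, as the next result shows exactly for log-concave kernels. It provides a least favourable pair in the sense of Huber and Strassen [12].

Write $H^2(p,q):=\int(\sqrt p-\sqrt q)^2$. We repeatedly use the fact that the total variation distance between the $n$-fold products of $p$ and $q$ is at most $\sqrt n\,H(p,q)$. For $h>0$, set $T:=\pi/(2h)$ and define the wrapped densities

$$
A(x):=\sum_{j\in\mathbb Z}f(x-h+4jh),\qquad B(x):=\sum_{j\in\mathbb Z}f(x+h+4jh).
$$

**Proposition 2.2.** *Let $f$ be a log-concave kernel on $\mathbb R$, with characteristic function $c$. There is a function $r\ge0$ such that $p_h:=Ar\in\mathcal P(h,1)$ and $q_h:=Br\in\mathcal P(-h,1)$. For every sample size and every level, the Neyman–Pearson test of $p_h$ against $q_h$ is maximin for $\mathcal P(h,1)$ against $\mathcal P(-h,1)$. If $2hf(0)<1$, then*

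$$
H^2(p_h,q_h)=\int_0^{4h}\big(\sqrt A-\sqrt B\big)^2\le\frac4{1-2hf(0)}\sum_{j=1,3,5,\dots}c(jT)^2.\tag{2.3}
$$

*Proof.* Both $A$ and $B$ are invariant under the reflections about $h$ and $-h$. Define

$$
r(x):=2\sum_{j\ge0}\Big[\frac{f(x+h+4jh)}{B(x)}-\frac{f(x+3h+4jh)}{A(x)}\Big].
$$

As functions of $j\in\mathbb Z$, the two terms in brackets are probability distributions. By log-concavity, the ratio of the second to the first is nonincreasing in $j$. The second is therefore stochastically smaller, and $r\ge0$. Using the evenness of $f$ to reindex the sums gives

$$
r(x)+r(2h-x)=\frac{2f(x-h)}{A(x)},\qquad r(x)+r(-2h-x)=\frac{2f(x+h)}{B(x)} .
$$

These are the conditions (1.2) for $p_h$ and $q_h$.

The likelihood ratio $B/A$ is invariant under both reflections. Its distribution is therefore constant over $\mathcal P(h,1)$, and also over $\mathcal P(-h,1)$. So the Neyman–Pearson test has constant size and constant power, which makes it maximin. The same invariance gives $H^2(p_h,q_h)=\int f(x-h)(1-\sqrt{B/A})^2dx$, which is the integral in (2.3).

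Finally, $A$ has the Fourier series

$$
A(x)=\frac1{4h}\Big(1+2\sum_{j\ge1}c(jT)\cos(jT(x-h))\Big),\qquad\text{and}\qquad B(x)=A(x+2h).\tag{2.4}
$$

Hence $\int_0^{4h}(A-B)^2=(2/h)\sum_{j\text{ odd}}c(jT)^2$. Comparing a Riemann sum of the unimodal $f$ with its integral gives $A+B\ge1/(2h)-f(0)$. The inequality in (2.3) now follows from $(\sqrt A-\sqrt B)^2\le(A-B)^2/(A+B)$. ∎

### 2.3. Some examples

*A million observations.* Take $f=\phi$ and $h=1/3$. The bound (2.3) is then below $1.3\times10^{-9}$. Thus there are two laws with Gaussian kernel and known unit scale, whose locations are $2/3$ apart, such that every test between them based on $10^6$ observations has error probabilities summing to more than $0.96$.

*A smooth parametric family with a logarithmic rate.* The phenomenon does not require an infinite-dimensional nuisance parameter. For $f=\phi$ and $h>0$, define skewing functions by

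$$
\Pi_*(z,h):=\frac{q_h(z-h)}{2\phi(z)},\qquad\Pi_*(z,-h):=\frac{p_h(z+h)}{2\phi(z)},\qquad\Pi_*(z,0):=\frac12 .
$$

We claim that $\Pi_*$ is $C^\infty$ on $\mathbb R^2$. Let

$$
U(x,\delta):=\frac1{2\pi}\int_{\mathbb R+i}\frac{e^{itx-t^2/2}}{\cos(\delta t)}\,dt .
$$

For $t=s+i$ we have $|\cos(\delta t)|^2=\cos^2(\delta s)+\sinh^2\delta\ge C^{-1}(1+s^2)^{-1}$, as is seen by separating $|\delta s|\le1$ from $|\delta s|>1$. Differentiation under the integral is therefore allowed to any order. So $U$ is $C^\infty$, it is even in $\delta$, and $U(x,0)=\phi(x)$.

Expanding $1/\cos(ht)$ in powers of $e^{iht}$ gives $U(x,h)=2\sum_{j\ge0}(-1)^j\phi(x+(2j+1)h)$. Consequently,

$$
q_h-U(\cdot,h)=2\Big(1-\frac BA\Big)\sum_{j\ge0}\phi(\cdot+3h+4jh),\qquad p_h-U(\cdot,h)=2\Big(\frac AB-1\Big)\sum_{j\ge0}\phi(\cdot+h+4jh).
$$

By (2.4), the factors in parentheses and all their derivatives in $(x,h)$ are $O(h^N)$ for every $N$, locally uniformly in $x$. The sums and their derivatives grow at most polynomially in $1/h$. Hence $\Pi_*(z,\delta)$ differs from $U(z-\delta,\delta)/(2\phi(z))$ by a smooth function vanishing to infinite order at $\delta=0$. This proves the claim, and shows that $\partial_\delta\Pi_*(z,0)=z/2$.

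The three-parameter family built on $(\phi,\Pi_*)$ therefore satisfies Assumptions (A1⁺) and (A2⁺) of [9]. It contains $q_h$ at $(\mu,\sigma,\delta)=(-h,1,h)$ and $p_h$ at $(h,1,-h)$. By (2.3), $nH^2(p_h,q_h)\to0$ when $h=(1-\zeta)\pi/(2\sqrt{\log n})$ with $\zeta\in(0,1)$. On any neighbourhood of $(0,1,0)$, the minimax errors for $\mu$ and for $\delta$ are thus at least $(1-o(1))\pi/(2\sqrt{\log n})$. The bound $n^{-1/8}$ of [10] has no locally uniform counterpart, with any exponent.

*The logistic skewing function.* A familiar family already goes beyond $n^{-1/8}$. Consider $2\phi(x-\mu)/(1+e^{-\delta(x-\mu)})$. At $(\mu,\delta)=(-m,2\theta)$ this density equals

$$
p(x)=e^{\theta^2/2}\,\frac{\phi(x+m-\theta)}{\cosh(\theta(x+m))},
$$

and at $(m,-2\theta)$ it equals $p(-x)$. Take $m=\theta/(1+\theta^2)$ with $\theta>0$. Since $|\tanh y-y|\le|y|^3$,

$$
\log\frac{p(x)}{p(-x)}=2x(\theta-m)-\int_{-\theta m}^{\theta m}\tanh(\theta x+s)\,ds=O\big(\theta^5(1+|x|^3)\big).
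$$

The Hellinger distance is thus $O(\theta^5)$, and the minimax error is at least of order $n^{-1/10}$.

## 3. The multivariate setup

### 3.1. The general result

For a probability measure $Q$ on $\mathbb R^k$, a vector $m$ and a positive definite matrix $S$, put

$$
D(Q;m,S):=\sup_{t\in\mathbb R^k}\frac{\big|\int\cos\big(t'S^{-1/2}(x-m)\big)\,dQ(x)-c(|t|)\big|}{\omega(|t|)},\qquad \mathcal R(Q,\varepsilon):=\{(m,S):D(Q;m,S)<\varepsilon\}.
$$

The function $D$ is affine invariant. It is continuous in $(m,S)$ because $\omega(s)\to\infty$.

Let $P_n$ be the empirical measure of a sample from $P\in\mathcal P(\mu,\Sigma)$. Attaching independent random signs to the vectors $\Sigma^{-1/2}(X_i-\mu)$ turns them into a sample from $f$ and leaves the cosines unchanged. So the law of $D(P_n;\mu,\Sigma)$ depends only on $f$ and $n$. Let $\chi_n$ be its $(1-\alpha)$-quantile, and define

$$
\hat\varepsilon_n:=\max\Big(\chi_n,\ \inf_{m,S}D(P_n;m,S)\Big)+\frac1n,\qquad\hat{\mathcal R}_n:=\mathcal R(P_n,\hat\varepsilon_n).
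$$

This is a nonempty open set. For every $n$ and every skewing function, it contains $(\mu,\Sigma)$ with probability at least $1-\alpha$.

Let $(\hat\mu_1,\hat\Sigma_1)$ be a point of $\hat{\mathcal R}_n$. Let $(\hat\mu_2,\hat\Sigma_2)$ be a point of $\hat{\mathcal R}_n$ at which $\min(|m-\hat\mu_1|_{\hat\Sigma_1},1)$ is at least half its supremum over $\hat{\mathcal R}_n$. Taking the first admissible points in a fixed dense sequence makes both choices measurable. Finally, let $\hat\mu:=(\hat\mu_1+\hat\mu_2)/2$.

**Theorem 3.1.** *Fix $k\ge1$ and $\alpha\in(0,1/2)$, and let $n\to\infty$.*

1. *(One guess.) Under (A⁺), $r_{n,1}\sim\pi/(2T_n)$, and $\hat\mu$ attains this error. The minimax error has the same asymptotic value when $\Sigma$ is known.*
2. *(Two guesses.) Under (A), the pair $(\hat\mu_1,\hat\mu_2)$ satisfies (1.3) with $r=Cn^{-\kappa/2}$ for large $n$. Under (A⁺), $r_{n,J}\asymp n^{-\kappa/2}$ for every fixed $J\ge2$.*
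3. *(Fixed skewed laws.) Under (A), let $P\in\mathcal P(\mu,\Sigma)$ have a skewing function that is not a.e. equal to $1/2$. Then the whole of $\hat{\mathcal R}_n$ lies within $O_P(n^{-1/2})$ of $(\mu,\Sigma)$. In particular, $\hat\mu$ and $\hat\Sigma_1$ are root-$n$ consistent.*

The proof also describes the confidence regions that the model allows.

**Corollary 3.1.** *Under (A), the parameter $(\mu,\Sigma)$ is identified. For large $n$, with probability at least $1-\alpha$ throughout the model, $\hat{\mathcal R}_n$ contains $(\mu,\Sigma)$ and its locations lie in two $|\cdot|_\Sigma$-balls of radius $Cn^{-\kappa/2}$.*

*Under (A⁺), let $\zeta\in(0,1)$. There is a sequence of laws with $\Sigma=I$ under which every confidence region for $\mu$ of uniform level $1-\alpha$ has diameter at least $(1-\zeta)\pi/T_n$, with probability at least $1-2\alpha-o(1)$.*

### 3.2. Proofs

We need three lemmas. The first lifts Proposition 2.1 to $\mathbb R^k$. Here $\|\cdot\|$ is the operator norm.

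**Lemma 3.1.** *Assume (A). Let $\varepsilon\le\varepsilon_0$, let $Q$ be any probability measure on $\mathbb R^k$, and let $(\mu,\Sigma)\in\mathcal R(Q,\varepsilon)$. Then every $(m,S)\in\mathcal R(Q,\varepsilon)$ satisfies*

$$
|m-\mu|_\Sigma\le\pi/\tau(\varepsilon),\qquad\|\Sigma^{-1/2}S\Sigma^{-1/2}-I\|\le C\big(|m-\mu|_\Sigma+\varepsilon\big).
$$

*Among any three locations in $\mathcal R(Q,\varepsilon)$, two are within $|\cdot|_\Sigma$-distance $C\varepsilon^\kappa$. The constants do not depend on $k$.*

*Proof.* By affine invariance, take $(\mu,\Sigma)=(0,I)$. For a unit vector $u$, the pair $(u'm,|S^{1/2}u|)$ is an $\varepsilon$-root of the image of $Q$ under $x\mapsto u'x$. The two inequalities follow from parts 1 and 2 of Proposition 2.1 on taking suprema over $u$.

Given three locations, choose $u$ with $|u'(m_i-m_j)|\ge|m_i-m_j|/3$ for all three pairs. This is trivial for $k=1$. Otherwise, in a plane containing the three differences, each condition excludes less than a third of the unit circle. Now apply part 3 of Proposition 2.1, recalling that the projected scales are bounded. ∎

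**Lemma 3.2.** *Under (A), $\mathrm E\,D(P_n;\mu,\Sigma)\le Cn^{-1/2}$ for $P\in\mathcal P(\mu,\Sigma)$. Hence $\chi_n=O(n^{-1/2})$.*

*Proof.* We may sample from $f$. The functions $z\mapsto\cos(t'z)$, $|t|\le R$, have envelope $1$ and satisfy $|\cos t'z-\cos s'z|\le2|t-s|^\xi|z|^\xi$. Since $\int|z|^{2\xi}f<\infty$, their $L^2(f)$ bracketing numbers obey $N(\eta)\le(1+CR\eta^{-1/\xi})^k$.

By the bracketing maximal inequality [20, Corollary 19.35], the expected supremum over this class of the difference between empirical and true means is at most

$$
Cn^{-1/2}\int_0^1\sqrt{1+\log N(\eta)}\,d\eta\le Cn^{-1/2}\sqrt{\omega(R)}.
$$

The shell $2^j\le\omega(|t|)<2^{j+1}$ therefore contributes at most $Cn^{-1/2}2^{-j/2}$ to $\mathrm E\,D$. Sum over $j\ge0$. ∎

The third lemma replaces Proposition 2.2 for kernels, such as Student's, that are not log-concave. Alternating series of the kind used here also serve to invert two-point location mixtures [5]. Let $e_1$ be the first coordinate vector.

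**Lemma 3.3.** *Assume (A⁺). For small $h>0$ there are $p_\pm\in\mathcal P(\pm he_1,I)$ such that, with $T=\pi/(2h)$ and for every $\eta\in(0,1)$,*

$$
H^2(p_+,p_-)\le C_\eta\,T^3c(T)^{2-\eta}.
$$

*Proof. Construction.* For $w>0$ and $x\in\mathbb R$, let

$$
u_w(x):=2\sum_{j\ge0}(-1)^j\phi_w\big(|x|+(2j+1)h\big),\qquad d_w(x):=\mathbf 1_{\{|x|<h\}}\sum_{j\in\mathbb Z}(-1)^j\phi_w(x+2jh).
$$

Both functions are even. The first is nonnegative, being an alternating series with decreasing terms. The second is nonnegative because, by the method of images, it is the density at time $w$ of Brownian motion killed on leaving $(-h,h)$. Reindexing the sums, separately for $|z|\ge h$ and $|z|<h$, gives

$$
u_w(h+z)+u_w(h-z)+2d_w(z)=2\phi_w(z).
$$

For $(x,y)\in\mathbb R\times\mathbb R^{k-1}$, with the factor $\phi_W(y)$ omitted if $k=1$, define

$$
p_\pm(x,y):=\mathrm E\big[\big(u_W(x)+d_W(x\mp h)\big)\phi_W(y)\big].
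$$

By (1.2), $p_\pm\in\mathcal P(\pm he_1,I)$.

Put $\Delta:=|p_+-p_-|=\mathrm E[d_W(|x|-h)\phi_W(y)]$ and $M:=\mathrm E[u_W(x)\phi_W(y)]$. The function $\Delta$ vanishes unless $|x|<2h$, and

$$
H^2(p_+,p_-)\le\int\frac{\Delta^2}{M}\le\Big(\sup_{|x|<2h,\ y}\frac\Delta M\Big)\int\Delta .\tag{3.1}
$$

*The integral.* On $(-h,h)$, Poisson summation gives $d_w(x)=h^{-1}\sum_{j=1,3,\dots}e^{-wj^2T^2/2}\cos(jTx)$. Integrating term by term produces an alternating series. For a pointwise bound we use $(2i+1)^2\ge1+4i^2$ and compare the sum with an integral. We get

$$
\int d_w\le\frac4\pi e^{-wT^2/2},\qquad \sup_x d_w(x)\le\big(T+w^{-1/2}\big)e^{-wT^2/2}.\tag{3.2}
$$

In particular, $\int\Delta\le(8/\pi)c(T)$.

*The supremum.* Let $w_1$ be a median of $W$, so that $e^{-w_1T^2/2}\le2c(T)$. For $|x|<2h$, $h\le1$ and $w\ge w_1$, the first two terms of $u_w$ give

$$
u_w(x)\ge2\phi_w(3h)\big(1-e^{-4h^2/w}\big)\ge C^{-1}T^{-2}w^{-3/2}.\tag{3.3}
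$$

For $w\ge w_1$ and large $T$, (3.2) and (3.3) yield

$$
\frac{d_w(|x|-h)}{u_w(x)}\le CT^3w^{3/2}e^{-wT^2/2}\le CT^3e^{-w_1T^2/2}\le CT^3c(T).
$$

So the event $\{W\ge w_1\}$ contributes at most $CT^3c(T)\,M$ to $\Delta$.

By (3.2), the event $\{W<w_1\}$ contributes at most

$$
CT\,e^{-|y|^2/(2w_1)}\,\mathrm E\big[W^{-k/2}e^{-WT^2/2}\big].
$$

On the other hand, (3.3) and $\mathrm P(W\ge w_1)\ge1/2$ give $M\ge C^{-1}T^{-2}e^{-|y|^2/(2w_1)}$. Finally, since $c$ is decreasing,

$$
\mathrm E\big[W^{-k/2}e^{-WT^2/2}\big]=(2\pi)^{-k/2}\int_{\mathbb R^k}c\big(\sqrt{T^2+|s|^2}\big)\,ds\le c(T)^{1-\eta}\int_{\mathbb R^k}c(|s|)^\eta\,ds,
$$

and the last integral is finite under (A⁺). Thus $\Delta/M\le C_\eta T^3c(T)^{1-\eta}$, and (3.1) completes the proof. ∎

**Proof of Theorem 3.1.**

*Upper bounds in parts 1 and 2.* The event $\{D(P_n;\mu,\Sigma)\le\chi_n\}$ has probability at least $1-\alpha$. On it, $(\mu,\Sigma)\in\hat{\mathcal R}_n$, and $\hat\varepsilon_n$ equals $\varepsilon_n:=\chi_n+1/n=O(n^{-1/2})$. By Lemma 3.1, all locations in $\hat{\mathcal R}_n$ are within $o(1)$ of $\mu$, and the norms $|\cdot|_{\hat\Sigma_1}$ and $|\cdot|_\Sigma$ agree up to a factor $1+o(1)$. Both statements are uniform over the model.

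Let $m$ be any location in $\hat{\mathcal R}_n$. Two of $m,\hat\mu_1,\hat\mu_2$ are within $C\varepsilon_n^\kappa$ of each other. If these are $\hat\mu_1$ and $\hat\mu_2$, the choice of $\hat\mu_2$ gives $|m-\hat\mu_1|_\Sigma\le3C\varepsilon_n^\kappa$. In all cases, therefore,

$$
\min_{j=1,2}|m-\hat\mu_j|_\Sigma\le Cn^{-\kappa/2}.\tag{3.4}
$$

Taking $m=\mu$ gives the upper bound in part 2.

One of the two guesses is thus within $Cn^{-\kappa/2}$ of $\mu$, and the other is within $\pi/\tau(\varepsilon_n)$. Hence

$$
|\hat\mu-\mu|_\Sigma\le\frac{\pi}{2\tau(\varepsilon_n)}+Cn^{-\kappa/2}.
$$

Under (A⁺), (2.1) shows that $\tau(\varepsilon_n)\ge\lambda T_n$ eventually, for every $\lambda<1$, and that $n^{-\kappa/2}=o(1/T_n)$. This gives the upper bound in part 1.

*Lower bound in part 1.* Fix $\lambda>1$. Apply Lemma 3.3 with $T=\lambda T_n$ and with $\eta$ so small that $(2-\eta)\lambda^\gamma>2$. By (2.1), $nH^2(p_+,p_-)\to0$, so the total variation distance between the two sample laws tends to zero. An estimator satisfying (1.3) with $r<h$ would give a test between them with total error at most $2\alpha<1$. Hence $r_{n,1}\ge h=\pi/(2\lambda T_n)$ for large $n$. Let $\lambda\downarrow1$. Both laws have $\Sigma=I$, so the bound also holds for known scatter.

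*Lower bound in part 2.* For small $\theta>0$, let $m:=\theta e_1$ and $g(z):=\tfrac12\big(f(z+m)+f(z-m)\big)$. Take $S_\theta:=I+mm'$ if $f$ is Gaussian, and $S_\theta:=I$ otherwise. By (1.2),

$$
p^\theta(x):=f(x)\,\frac{f_{S_\theta}(x-m)}{g(x-m)}
$$

belongs to $\mathcal P(m,S_\theta)$. Since $f_{S_\theta}/g$ is even, $H^2(p^\theta,f)=H^2(f_{S_\theta},g)$.

Recall that $H^2$ is jointly convex and is bounded by the chi-square divergence. In the non-Gaussian case this gives

$$
H^2(f,g)\le\mathrm E\min\big(2,\ \cosh(\theta^2/W)-1\big)\le C\theta^4\,\mathrm E\,W^{-2},
$$

where $\mathrm E\,W^{-2}=\frac12\int_0^\infty s^3c(s)\,ds<\infty$. In the Gaussian case, direct integration gives, with $v:=\theta^2$,

$$
\int\frac{g^2}{f_{S_\theta}}=\frac{1+v}{\sqrt{1+2v}}\,\exp\Big(-\frac{v^2}{1+2v}\Big)\cosh\frac{v(1+v)}{1+2v}=1+\frac{v^4}6+O(v^5).
$$

In both cases, $H(p^\theta,f)\le C\theta^{1/\kappa}$.

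Choose an integer $N>4J$. Choose $\rho:=\rho_0n^{-\kappa/2}$ with $\rho_0$ so small that $\sqrt n\,H(p^\theta,f)\le1/4$ for $\theta\le\rho$. For $\theta=\rho/N,2\rho/N,\dots,\rho$, the $N$ sets $\{x:|x-\theta e_1|_{S_\theta}\le\rho/(3N)\}$ are disjoint when $n$ is large.

When sampling from $f$, one of these sets has probability at most $J/N<1/4$ of containing any of the $J$ guesses. Under the corresponding $p^\theta$, that probability is less than $1/2<1-\alpha$. Thus $r_{n,J}\ge\rho/(3N)$.

*Part 3.* The set $\hat{\mathcal R}_n$ is affine equivariant, so take $(\mu,\Sigma)=(0,I)$. Let $\varepsilon:=\hat\varepsilon_n+D(P_n;0,I)$, which is $O_P(n^{-1/2})$ by Lemma 3.2. Both $(0,I)$ and $\hat{\mathcal R}_n$ lie in $\mathcal R(P_n,\varepsilon)$. By Lemma 3.1, $\varrho:=|m|+\|S-I\|$ is $o_P(1)$, uniformly over $(m,S)\in\hat{\mathcal R}_n$.

Let $b(t):=\int\sin(t'x)\,dP(x)$. For $t\neq0$, define a linear form in a vector $m$ and a symmetric matrix $E$ by

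$$
\Lambda_t(m,E):=(t'm)\,b(t)-\frac{c'(|t|)}{2|t|}\,t'Et .
$$

For fixed $t$, we have $\int\cos(t'(x-m))\,dP_n=c(|S^{1/2}t|)+O(\varepsilon)$ and $\int\cos(t'x)\,dP_n=c(|t|)+O(\varepsilon)$. Subtract, expand to first order, and apply the law of large numbers to $\sin(t'X_i)$. Uniformly over $\hat{\mathcal R}_n$,

$$
\Lambda_t(m,S-I)=O_P(n^{-1/2})+o_P(1)\,\varrho .
$$

If the forms $\Lambda_t$ have no common zero other than $(0,0)$, the same is true of finitely many of them, and $\varrho=O_P(n^{-1/2})$ follows.

So suppose that $\Lambda_t(m,E)=0$ for all $t\neq0$. If $m=0$, then $E=0$ because $c'<0$. If $m\ne0$, the quadratic form $t'Et$ vanishes on $m^\perp$, so it equals $2(t'm)(t'v)$ for some vector $v$. Then

$$
b(t)=v'\nabla\hat f(t)\quad\text{a.e.},\qquad\text{where }\hat f(t):=\int e^{it'z}f(z)\,dz=c(|t|).
$$

Since $c$ is continuous and $\int_0^\infty|c'|=1$, this pointwise gradient is also the distributional one. It is therefore the Fourier transform of the tempered distribution $izf(z)$. If $p$ is the density of $P$, then $p-f$ has Fourier transform $ib$. Hence $p(z)-f(z)=-(v'z)f(z)$ a.e. But $|p-f|\le f$ and $f>0$, which forces $v=0$ and $p=f$. This case was excluded. ∎

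**Proof of Corollary 3.1.** If $P$ belongs to both $\mathcal P(\mu,\Sigma)$ and $\mathcal P(m,S)$, then both parameters lie in $\mathcal R(P,\varepsilon)$ for every $\varepsilon>0$, and Lemma 3.1 shows that they coincide. The two balls are given by (3.4).

For the last claim, take $p_\pm$ from the lower bound in part 1, with $\lambda=1/(1-\zeta)$. Under $p_+$, a region of uniform level $1-\alpha$ contains $he_1$ with probability at least $1-\alpha$. It contains $-he_1$ with probability at least $1-\alpha-o(1)$, because the two sample laws merge in total variation. ∎

### 3.3. Further examples

The following kernels satisfy (A⁺), and Theorem 3.1 reduces to solving $c(T_n)=n^{-1/2}$. The constants in the third column do not depend on the dimension or on $\alpha$.

| Kernel | $-\log c(s)\sim$ | $r_{n,1}\sim$ | $r_{n,2}\asymp$ |
|---|---|---|---|
| Gaussian | $s^2/2$ | $\pi/(2\sqrt{\log n})$ | $n^{-1/8}$ |
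| Student, $\nu$ degrees of freedom | $\sqrt\nu\,s$ | $\pi\sqrt\nu/\log n$ | $n^{-1/4}$ |
| Spherical stable, index $\gamma<2$ | $s^\gamma$ | $(\pi/2)(2/\log n)^{1/\gamma}$ | $n^{-1/4}$ |
| Finite scale mixture of at least two normals, smallest variance $w$ | $ws^2/2$ | $\pi\sqrt w/(2\sqrt{\log n})$ | $n^{-1/4}$ |

The usual skew-$t$ family has nonsingular Fisher information at symmetry (see [9, Section 3.2]). The Student row shows that this good behaviour depends on the skewing function being specified. The last row shows that the exponent $1/8$ is fragile: any fixed scale contamination of the Gaussian kernel restores $1/4$ for two guesses, while a single guess remains logarithmic.

Rougher kernels are easier. For $k=1$ and $1\le\beta<2$, the exponential power kernel $f(z)\propto\exp(-|z|^\beta)$ is log-concave and satisfies (A) [23]. Its characteristic function is proportional to a symmetric $\beta$-stable density, so $c(s)\asymp s^{-\beta-1}$ at infinity. Proposition 2.2 gives a lower bound, and Lemma 3.1 applied to $\hat\mu_1$ gives an upper bound:

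$$
C^{-1}n^{-1/(2\beta+2)}\le r_{n,1}\le C\big(n^{-1}\log^2n\big)^{1/(2\beta+2)}.
$$

## 4. Final comments

Fisher information describes a skew-symmetric model at one distribution. Uniformly, the difficulty lies in pairs of slightly skewed laws that have different locations and nearly the same density. Their distance is governed by the characteristic function of the kernel at the frequency $\pi$ divided by the gap between the locations. This explains why semiparametric methods meet multiple solutions. It also shows that, for smooth kernels, no rule for selecting one of them can have a uniform polynomial rate. Reporting both solutions, or the region $\hat{\mathcal R}_n$, avoids the choice and needs no reparametrization.

The results also clarify the role of the Gaussian kernel, which was the question behind [9]. The logarithmic rate is shared by all kernels satisfying (A⁺). Once the ambiguity between two locations is set aside, the Gaussian is the only one of them that is slower than $n^{-1/4}$.

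We have assumed a known elliptical kernel, and have not addressed unknown or merely centrally symmetric kernels. We make no claim about the computational cost of $\hat{\mathcal R}_n$, or about the efficiency of $\hat\mu$ at a fixed skewed law.
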